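# Specialization of Ext, Tor and local cohomology outside a single hypersurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nhi and Trung proved that Tor and Ext over $k(u)[x]$ commute with almost all substitutions $u\mapsto\alpha$. We bound the degree of the exceptional hypersurface independently of the field, the number of parameters and the number of variables. We also extend the theorem, in all homological degrees at once, to singular rings. For Ext it holds over all local complete intersections. For Tor it holds over hypersurfaces and over local complete intersections with singular locus of dimension at most one, and both thresholds are optimal. We also answer a question of Ghosh on associated primes of Tor, and a question of Cid-Ruiz and Smirnov on generic flatness of local cohomology.

## 1. Introduction

### Previous results

Let $L,M$ be finitely generated modules over $R=k(u_1,\dots,u_m)[x_1,\dots,x_n]$. Nhi and Trung [NT, Theorems 2.4, 4.2, 4.3] proved that, for $\alpha$ outside some proper subvariety, specialization preserves a given short exact sequence and satisfies
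$$\operatorname{Tor}_i^R(L,M)_\alpha\cong \operatorname{Tor}_i^{R_\alpha}(L_\alpha,M_\alpha),\qquad \operatorname{Ext}^i_R(L,M)_\alpha\cong \operatorname{Ext}^i_{R_\alpha}(L_\alpha,M_\alpha).\tag{1}$$
The strongest related results known to us are the following.

* **Other rings.** Generic freeness gives (1) over any finitely generated algebra for a finite range $0\le i\le s$. In the graded case, Chardin, Cid-Ruiz and Simis [CCS, §2] describe an exceptional set, which depends on $s$. Over singular rings infinitely many degrees matter, and examples of the type in [GP] have infinitely many exceptional parameters.
* **The exceptional set.** Vasconcelos [Va] and Cid-Ruiz and Smirnov [CS] compute an exceptional hypersurface from a Gröbner basis. The usual degree bounds for Gröbner bases grow with the number of variables. For homogeneous ideals in polynomial rings, Erman, Sam and Snowden [ESS, §5] obtain generic constancy of Betti tables in infinitely many variables.
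* **Local cohomology.** For $R$ smooth over a Noetherian domain $A$, the modules $H^i_I(R)=\varinjlim_t\operatorname{Ext}^i_R(R/I^t,R)$ are generically free when $A$ contains a field, with a regularity hypothesis in positive characteristic [CS, Theorem B]. They are generically flat when $A=\mathbb Z$ [BBLSZ]. The introduction of [CS] asks whether generic flatness holds for every $A$. See [BCS] for a recent application of [CS].

### New results

Throughout, $A$ is a Noetherian domain with fraction field $K$. A *family* $(S,L,M)$ consists of a finitely generated $A$-algebra $S$ and finitely generated $S$-modules $L,M$. Subscripts denote base change.

We say that **Ext specializes over $A$** if $S$, $L$, $M$ and all the modules $\operatorname{Ext}^i_S(L,M)$ are $A$-flat. By Lemma 1 below, the natural maps
$$\operatorname{Ext}^i_S(L,M)\otimes_AA'\longrightarrow\operatorname{Ext}^i_{S_{A'}}(L_{A'},M_{A'})$$
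are then isomorphisms for all $i$ and all $A$-algebras $A'$. We use the same terminology for Tor.

A ring is *lci* if its local rings are complete intersections. A *hypersurface* is a local complete intersection whose embedding dimension exceeds its dimension by at most one.

**Theorem A.** *Let $(S,L,M)$ be a family with $S_K$ lci.*

1. *Ext specializes over $A_g$ for some $g\ne0$.*
2. *Let $\Sigma$ be the set of primes $\mathfrak p$ of $S_K$ such that $\operatorname{Tor}^S_i(L,M)_{\mathfrak p}\ne0$ for infinitely many $i$. Suppose that $S_K$ is locally a hypersurface, or that $\dim S_K/\mathfrak p\le1$ for all $\mathfrak p\in\Sigma$. Then Tor specializes over $A_g$ for some $g\neq0$.*

The set $\Sigma$ lies in the singular locus, so part 2 covers all reduced lci surfaces and all normal lci threefolds. Part 1 and the hypersurface case follow quickly from classical results. The main work is the remaining case.

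*Data of size $(r,d)$* consist of polynomials $f_1,\dots,f_r\in A[x_1,\dots,x_n]$ and two matrices over $A[x]$ with at most $r$ rows and columns, where all polynomials and entries have degree at most $d$. The number $n$ is arbitrary. The data define $S=A[x]/(f)$ and, as cokernels over $S$, the modules $L$ and $M$. Consider two conditions.

* **(E)** $S_K$ is lci.
* **(T)** Either $f_2=\dots=f_r=0$, or $S_K$ is lci and smooth over $K$ outside a closed set of dimension at most one.

**Theorem B.** *There is a constant $C=C(r,d)$, independent of $A$ and $n$, with the following property. If data of size $(r,d)$ satisfy (E), respectively (T), then Ext, respectively Tor, specializes over some $A_g$ with $g\ne0$. Here $g$ is an integer polynomial in the coefficients of the data, and both the degree of this polynomial and the sum of the absolute values of its coefficients are at most $C$.*

*In particular, if $A=k[u_1,\dots,u_m]$ and the data have degree at most $h$ in $u$, then*
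$$\deg g\le C(r,d)\,h .$$

Taking all $f_j=0$ gives (1) outside a hypersurface of degree at most $C(r,d)h$, whatever $k$, $m$ and $n$ are. Linear growth in $h$ is necessary, as $L=k[u][x]/(p(u))$ shows for $p$ squarefree of degree $h$. For $A=\mathbb Z$ and coefficients bounded by $H\ge1$, we get $|g|\le CH^C$. Our proof does not make $C$ explicit.

The next theorem shows that the hypotheses are needed.

**Theorem C.** *Let $k$ be any field.*

1. *Let $B$ be a finitely generated $k$-algebra. Suppose it has a prime $\mathfrak p$ with $\dim B/\mathfrak p\ge2$ such that $B_{\mathfrak p}$ is a complete intersection but not a hypersurface. Then there are finitely generated $B[u]$-modules $L,M$, flat over $k[u]$, such that at every root of unity $\alpha\ne1$ in $\bar k$ some base change map for Tor is not surjective.*
2. *Over the localization of $k[a,b,y,z,u,v]/(a^2,b^2)$ at the origin, there are finitely generated modules $L,M$ for which $\bigcup_i\operatorname{Ass}\operatorname{Tor}_i(L,M)$ is infinite.*
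3. *There are a commutative local $k$-algebra $B$ with $\dim_kB=49$ and a $B[u]$-module $L$, finite and free over $k[u]$, with the following property. For every $\alpha\in\bar k$ algebraic over the prime field, the Betti numbers satisfy $\beta_i(L_\alpha)>\beta_i(L_{k(u)})$ for all $i\gg0$.*

Part 1 applies to $k[a,b,y,z]/(a^2,b^2)$, which has dimension two and codimension two. So neither threshold in Theorem A(2) can be raised. Part 2 answers negatively the finiteness question for Tor posed in [Gh, Chapter 7], where it is listed as open for complete intersections. For $k=\mathbb Q$, part 3 shows that without the lci hypothesis there may be no good algebraic parameter at all.

Theorem A and Theorem C(1), the latter applied to $B[x_1,x_2]$, give an exact criterion.

**Corollary.** *Let $B$ be a finitely generated lci $k$-algebra. Consider all families with $A=k[u_1,\dots,u_m]$ and $S=B[u][x_1,\dots,x_n]$, for all $m,n$. Ext always specializes outside a hypersurface. The same holds for Tor if and only if $B$ is locally a hypersurface.*

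Finally, we answer the question of Cid-Ruiz and Smirnov.

**Theorem D.** *Let $R$ be a smooth algebra over an arbitrary Noetherian domain $A$, and let $I\subset R$ be an ideal. There is $g\ne0$ in $A$ such that all $H^i_I(R)_g$ are flat over $A_g$, and $H^i_I(R)\otimes_AA'\cong H^i_I(R_{A'})$ for every $A_g$-algebra $A'$.*

## 2. Flat complexes

To *shrink* $A$ means to replace it by some $A_g$ with $g\ne0$. We use two results on a finitely generated module $X$ over a finitely generated $A$-algebra.

* **Generic freeness** [EGA, 6.9.2]. After shrinking $A$, the module $X$ is $A$-free.
* **Valuative criterion** [EGA, 11.8.1]. If $X_V$ is torsion-free over $V$ for every homomorphism from $A$ to a discrete valuation ring (DVR) $V$, then $X$ is $A$-flat.

For a complex $C$ of $A$-modules put $W_i=\operatorname{coker}(C_{i+1}\to C_i)$. Call $C$ *good* if all $C_i$ and all $W_i$ are flat.

**Lemma 1.** *Let $C$ be a complex of flat $A$-modules.*

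1. *If $C$ is good, its homology is flat and commutes with every base change, and every base change of $C$ is good.*
2. *If $C$ is bounded on one side and has flat homology, then it is good.*
3. *Suppose $C$ is a complex of finitely generated $S$-modules. Fix $i$. If $H_i(C_V)$ is torsion-free for every DVR $V$ over $A$, then $W_i$ is flat.*

*Proof.* We use the exact sequences
$$0\to H_i(C)\to W_i\to C_{i-1}\to W_{i-1}\to0.\tag{2}$$

(1) The last three terms are flat. Hence so is the first, and (2) stays exact after any base change.

(2) If $C_i=0$ for $i\ll0$, use induction on $i$. If $C_i=0$ for $i\gg0$, we may assume that $A$ is local. Descending induction shows that each $W_i$ has finite flat dimension, which is then at most $\dim A$ by [AB]. Let $s$ be the largest of these flat dimensions. If $s\ge1$, then (2) gives $\operatorname{fd}W_i\le s-1$ for all $i$, a contradiction.

(3) Sequence (2) for $C_V$ shows that $W_i\otimes_AV$ is torsion-free. Apply the valuative criterion. ∎

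Suppose $S,L,M$ are $A$-flat, and let $F$ be a resolution of $L$ by finite free $S$-modules. By the lemma, $F_{A'}$ resolves $L_{A'}$ for every $A$-algebra $A'$. Moreover, Ext specializes if and only if $\operatorname{Hom}_S(F,M)$ is good, and Tor specializes if and only if $F\otimes_SM$ is good. This proves the base change assertion in the introduction. It also shows that specializing is preserved by base change.

## 3. Proof of Theorem A

### Reduction to a local presentation

Shrink $A$ so that $S,L,M$ are flat. Flatness over $A$ can be checked locally on $\operatorname{Spec}S$. Elements of $S$ that generate the unit ideal of $S_K$ generate that of $S$ after shrinking $A$. It therefore suffices to treat a principal neighbourhood of each prime of $S$ lying over $0\subset A$.

Write $S=A[x_1,\dots,x_n]/I$, and let $\mathfrak q\subset A[x]$ be the preimage of such a prime. The ring $A[x]_{\mathfrak q}$ is regular, and $I_{\mathfrak q}$ is generated by a regular sequence. Regular sequences and finite free resolutions extend to a neighbourhood. So we may assume
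$$S=Q/(f_1,\dots,f_c),\qquad f\text{ a regular sequence},\qquad\operatorname{pd}_QL<\infty,$$
with $Q=A[x]_s$.

In the hypersurface case, all but at most one of the $f_j$ can be chosen as part of a regular system of parameters at $\mathfrak q$. Dividing by these first, we get a presentation as displayed with a different $Q$ and with $c\le1$.

### Ext

By Gulliksen's theorem ([Gu]; see also [Av, §9.1]), $\bigoplus_i\operatorname{Ext}^i_S(L,M)$ is a graded module over $S[\chi]=S[\chi_1,\dots,\chi_c]$, with $\deg\chi_j=2$. It is finitely generated whenever $\operatorname{Ext}^i_Q(L,M)=0$ for $i\gg0$, which holds here. Generic freeness, applied to this one module, proves part 1.

### Tor over a hypersurface

If $c=0$, only finitely many Tor modules are nonzero. If $c=1$, the change of rings sequence
$$\operatorname{Tor}^Q_{i+2}(L,M)\to\operatorname{Tor}^S_{i+2}(L,M)\to\operatorname{Tor}^S_i(L,M)\to\operatorname{Tor}^Q_{i+1}(L,M)$$
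shows that they fall into finitely many isomorphism classes. In both cases generic freeness applies.

### Tor when $\Sigma$ has dimension at most one

Take $Q=A[x]_s$ and put $e=n-c$. The Koszul complex on $f$ is good. Hence every nonzero fibre $S_\kappa$, for $\kappa$ a field over $A$, is a complete intersection whose maximal ideals have height $e$.

**Step 1: duality.** Any finite number of Tor modules can be made flat, so we may replace $M$ by an $e$-th syzygy. Then $M_K$ is maximal Cohen–Macaulay over the Gorenstein ring $S_K$. Put $N=\operatorname{Hom}_S(M,S)$. Over $K$, the modules $M$ and $N$ are dual to each other, and their higher Ext modules into $S$ vanish.

By part 1, we may shrink $A$ so that Ext specializes for the pairs $(N,S)$ and $(L,N)$, and so that $M=\operatorname{Hom}_S(N,S)$. Then $\operatorname{Ext}^p_S(N,S)=0$ for $p>0$, since these modules are flat and vanish over $K$.

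Put $E^q=\operatorname{Ext}^q_S(L,N)$. Let $V$ be a DVR over $A$. The ring $S_V$ is Gorenstein of finite dimension, so it has a finite injective resolution $I^\bullet$. The double complex $\operatorname{Hom}(\operatorname{Hom}(F_V,N_V),I^\bullet)$ gives a convergent spectral sequence
$$\operatorname{Ext}^p_{S_V}(E^q_V,S_V)\ \Longrightarrow\ \operatorname{Tor}^{S_V}_{q-p}(L_V,M_V),\tag{3}$$
with differentials $(p,q)\to(p+j,\,q+j-1)$ for $j\ge2$.

**Step 2: the support of $E^q$.** The ideals $\operatorname{Ann}_S E^{\ge q}$ form an ascending chain, so they equal a fixed ideal $J$ for $q\ge q_0$. Each $E^{\ge q}$ is finitely generated over $S[\chi]$. Hence for $q\ge q_0$ its support in $\operatorname{Spec}S$ is the zero set of $J$.

Over $K$ we have
$$\operatorname{RHom}(L,N)\simeq\operatorname{RHom}(L\otimes^{\mathbf L}M,S).$$
So if a prime $\mathfrak p$ of $S_K$ is not in $\Sigma$, then $E^q_{\mathfrak p}=0$ for $q\gg0$. It follows that $\dim(S/J)_K\le1$. By Noether normalization, after shrinking $A$ there is a homomorphism $A[y]\to S$ from a polynomial ring in one variable such that $S/J$ is finite over $A[y]$.

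**Step 3: a filtration that works for all $q$.** Let $T$ be the $A[y]$-torsion submodule of $E^{\ge q_0}$, and let $P=E^{\ge q_0}/T$. Both are finitely generated graded $S[\chi]$-modules. Using generic freeness over $A[y]$, choose $0\ne w\in A[y]$ such that $wT=0$ and $P_w$ is free over $A[y]_w$. Shrink $A$ so that the leading coefficient of $w$ is a unit and $T$, $P$, $P/wP$ are $A$-flat.

Let $\kappa$ be any field over $A$. Then $T^q_\kappa$ is finite over $\kappa[y]/(w)$, so it has finite length.

Since $P/wP$ is flat, $w$ remains a nonzerodivisor on $P_\kappa$. Thus $P_\kappa$ embeds in the free $\kappa[y]_w$-module $(P_\kappa)_w$. So $P^q_\kappa$ has no nonzero submodule of finite length, and it is Cohen–Macaulay of dimension one at each maximal ideal in its support.

Consequently, for $(X,p_0)=(T^q,e)$ or $(P^q,e-1)$,
$$\operatorname{Ext}^p_{S_\kappa}(X_\kappa,S_\kappa)=0\qquad(p\ne p_0).\tag{4}$$

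**Step 4: degeneration.** Let $V$ have uniformizer $t$ and residue field $\kappa$. Put $Y^p=\operatorname{Ext}^p_{S_V}(X_V,S_V)$. Since $X$ and $S$ are flat, there are exact sequences
$$\operatorname{Ext}^{p-1}_{S_\kappa}(X_\kappa,S_\kappa)\to Y^p\xrightarrow{\ t\ }Y^p\to\operatorname{Ext}^p_{S_\kappa}(X_\kappa,S_\kappa).$$
By (4), $Y^{p_0}$ is torsion-free. For $p\ne p_0$ we have $Y^p=tY^p$, and (4) over the fraction field of $V$ shows that a power of $t$ kills $Y^p$. Hence $Y^p=0$.

Now use $0\to T^q_V\to E^q_V\to P^q_V\to0$. For $q\ge q_0$, the module $\operatorname{Ext}^p_{S_V}(E^q_V,S_V)$ is torsion-free, and it vanishes unless $p\in\{e-1,e\}$.

Let $i\ge q_0$. A differential of (3) entering or leaving total degree $i$ joins two terms with $q\ge q_0$ and changes $p$ by at least two. It is therefore zero. So $\operatorname{Tor}^{S_V}_i(L_V,M_V)$ is an extension of two torsion-free modules, and is torsion-free.

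The integer $q_0$ does not depend on $V$. By Lemma 1(3), the cokernels $W_i$ of $F\otimes_SM$ are flat for $i\ge q_0$. One more shrinking makes the remaining finitely many flat. ∎

## 4. Proof of Theorem B

Fix the functor, the corresponding condition (E) or (T), and the shapes of the two matrices. There are finitely many choices.

### Step 1: a fixed number of variables

Fix $n$. Let $U$ be the polynomial ring over $\mathbb Z$ in indeterminate coefficients for the data. Let $\mathcal A\subset\operatorname{Spec}U$ be the set of primes over whose residue fields the condition holds. Both conditions are insensitive to field extensions.

For each irreducible closed set $Z$, with its reduced structure, $\mathcal A$ contains or misses a dense open subset of $Z$. Indeed, the universal algebra is flat over a dense open subset of $Z$. For a flat morphism of finite presentation, the loci where the fibres are lci, or smooth, are open [EGA, §§17.5, 19.3]. The fibre dimensions of their complements are generically constant [EGA, §9.2]. Finally, the condition $f_2=\dots=f_r=0$ is closed.

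By Theorem A and Noetherian induction, there are finitely many primes $\mathfrak P_j\subset U$ and elements $G_j\notin\mathfrak P_j$ such that:

* the functor specializes over $(U/\mathfrak P_j)_{G_j}$;
* every $\mathfrak q\in\mathcal A$ satisfies $\mathfrak P_j\subset\mathfrak q$ and $G_j\notin\mathfrak q$ for some $j$.

Data over $A$ satisfying the condition give a map $\rho:U\to A$ with kernel in $\mathcal A$. By base change, the functor specializes over $A_{\rho(G_j)}$ for some $j$ with $\rho(G_j)\ne0$. This proves the theorem for each fixed $n$.

### Step 2: associated primes of the fibres

We use the theorem of Ananyan and Hochster [AH, Corollary B]. Over an algebraically closed field, any $N$ forms of positive degree at most $d$ lie in a subalgebra generated by a regular sequence of forms whose length is bounded in terms of $N$ and $d$ alone.

Apply this to the homogeneous components of data of size $(r,d)$ over an algebraically closed field $\kappa$. The data are then defined over a polynomial subring in at most $b=b(r,d)$ variables, over which $\kappa[x]$ is free. By flat base change, each of
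$$S,\quad L,\quad M,\quad\operatorname{Ext}^i_S(L,M),\quad\operatorname{Tor}^S_i(L,M)\tag{5}$$
is extended from this subring. Each therefore has projective dimension at most $b$ over $\kappa[x]$. By faithful flatness this holds over any field. The Auslander–Buchsbaum formula gives:

$(*)$ *Over a field $\kappa$, all associated primes in $\kappa[x]$ of the modules (5) have height at most $b$.*

By Step 1 we may assume $n>b$.

### Step 3: restriction to a generic affine plane

Put $A'=A[\lambda_{ij}:1\le i\le n,\ 0\le j\le b]$ and define
$$\theta:A[x]\to A'[y_1,\dots,y_b],\qquad x_i\mapsto\lambda_{i0}+\sum_{j=1}^b\lambda_{ij}y_j.$$
Through $\theta$, the ring $A'[y]$ is a polynomial ring over $A[x]$ in the $y_j$ and the $\lambda_{ij}$ with $j\ge1$. In particular, $\theta$ is flat.

Applying $\theta$ gives data of size $(r,d)$ over $A'$ in $b$ variables. They satisfy the same condition as the original data. For (E), the new generic fibre is a localization of a polynomial ring over $S_K$. For (T), it is also the section of $\operatorname{Spec}S_K$ by a generic affine $b$-plane. By Bertini's theorem for generic linear sections, valid in every characteristic, it is smooth at all points lying over the smooth locus of $S_K$.

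By Step 1, the functor for the new data specializes over $A'_G$. Here $0\ne G\in A[\lambda]$ is the value of one of finitely many integer polynomials depending only on $(r,d)$. Let $\delta$ bound their degrees. **Let $g\in A$ be a nonzero coefficient of $G$**, say the coefficient of the monomial $\mu$ in the $\lambda_{ij}$.

We have $\deg\mu\le d\delta$, so $\mu$ involves at most $d\delta$ row indices $i$. Setting the other rows of $\lambda$ to zero does not change $g$. It amounts to setting the other $x_i$ to zero in the original data. Thus $g$ is given by one of the finitely many integer polynomials that this construction produces from data in at most $d\delta$ variables. This gives the required bound $C(r,d)$.

### Step 4: the functor specializes over $A_g$

Let $A_g\to V$ be a homomorphism to a DVR with uniformizer $t$ and residue field $\kappa$. The image $\bar G\in\kappa[\lambda]$ is nonzero, because $g$ is a unit in $V$. Put $V'=V[\lambda]_G$.

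**Claim.** *Let $X$ be a finitely generated $V[x]$-module. Suppose that $X\otimes_\theta V'[y]$ has no $t$-torsion, and that all associated primes of $X/tX$ in $\kappa[x]$ have height at most $b$. Then $X$ has no $t$-torsion.*

Let $T\subset X$ be the $t$-power torsion submodule, and suppose $T\ne0$. A power of $t$ kills $T$, so $T/tT\ne0$. Since $X/T$ is torsion-free, $T/tT$ embeds in $X/tX$. Hence the support of $T$ contains a subvariety $Z\subset\mathbb A^n_\kappa$ of codimension at most $b$.

On the other hand, flatness of $\theta$ gives $T\otimes_\theta V'[y]=0$. So no prime of $V'[y]$ lies over the support of $T$. This says that over $\bar\kappa$ every parametrized affine $b$-plane with $\bar G(\lambda)\ne0$ misses $Z$. But a general affine $b$-plane meets $Z$, since $\dim Z\ge n-b$. This contradiction proves the claim.

Apply the claim to $S_V$, $L_V$ and $M_V$. Its hypotheses hold by Step 3 and $(*)$. The valuative criterion shows that $S_g,L_g,M_g$ are flat over $A_g$.

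Now let $X$ be $\operatorname{Ext}^i_{S_V}(L_V,M_V)$ or $\operatorname{Tor}_i^{S_V}(L_V,M_V)$, according to the functor. Then $X\otimes_\theta V'[y]$ is the corresponding module for the new data over $V'$, so it is $V'$-flat by Step 3. The long exact sequence for multiplication by $t$ embeds $X/tX$ in the corresponding Ext or Tor module over $\kappa$. By $(*)$ and the claim, $X$ is torsion-free. Lemma 1(3) completes the proof. ∎

**Remark.** The exactness theorem [NT, Theorem 2.4] acquires a bound of the same form. Suppose the modules and maps of a short exact sequence over $k(u)[x]$ are given by matrices over $k[u,x]$ of bounded size and degree. Apply Theorem B to the three modules and to the cokernels of the two maps. After inverting the product of the five resulting polynomials, the sequence is a good complex. Its homology is flat and generically zero, so every specialization is exact.

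## 5. Proof of Theorem C

### Parts 1 and 2

We realize inside Tor the tridiagonal determinants that Katzman [Ka] and Singh and Swanson [SS] used for local cohomology.

**A resolution.** After inverting an element $s\notin\mathfrak p$, we can write
$$B_s=Q/(f_1,\dots,f_c),\qquad D:=B_s/\mathfrak pB_s=Q/(t_1,\dots,t_e).$$
Here $f$ and $t$ are regular sequences, $c\ge2$, and $f_j=\sum_i a_{ji}t_i$ with $a_{ji}\in(t)$. To get this, take a minimal presentation of $B_{\mathfrak p}$ as a quotient of a regular local ring and extend it to a neighbourhood, as in §3.

We may also assume that $D$ is regular. Choose a height two prime $\mathfrak n\subset D$ and elements $y,z\in B_s$ that give a regular system of parameters of $D_{\mathfrak n}$. Then $k[y,z]_{(y,z)}\to D_{\mathfrak n}$ is faithfully flat.

By Tate's theorem [Ta, Theorem 4], a free resolution of $D$ over $B_s$ is
$$B_s\langle X_1,\dots,X_e;\,T_1,\dots,T_c\rangle,\qquad \partial X_i=t_i,\quad \partial T_j=\sum_i a_{ji}X_i.$$
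The $X_i$ are exterior variables of degree one, and the $T_j$ are divided power variables of degree two. The differential vanishes after tensoring with $D$. The operators $\chi_j:T_j^{(l)}\mapsto T_j^{(l-1)}$ commute with $\partial$ and with each other.

**The modules.** Let $A=k[u]$ with $v=1$ for part 1, and let $A=k[u,v]$ for part 2. Let $F$ be Tate's resolution tensored over $k$ with $A$. It resolves $M=D\otimes_kA$. Define a chain map of degree $-4$ by
$$\zeta=uy^2\chi_1^2-(u+v)yz\,\chi_1\chi_2+vz^2\chi_2^2,$$
and form its cone
$$C_i=F_i\oplus F_{i+3},\qquad\partial(\xi,\eta)=(\partial\xi+\zeta\eta,\,-\partial\eta).$$
Then $H_i(C)=0$ for $i>0$ and $H_0(C)=M$. So $C_{\ge0}$ is a free resolution of $L:=\operatorname{coker}(C_1\to C_0)$. The exact sequence $0\to M\to L\to C_{-1}$ shows that $L$ is $A$-torsion-free.

The differential of $C\otimes M$ is $(\xi,\eta)\mapsto(\zeta\eta,0)$. Hence, for $n\ge1$, the module $\operatorname{Tor}_{2n}(L,M)$ has the direct summand $H_n\otimes_{k[y,z]}D$, where
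$$H_n=\operatorname{coker}\Big(\bigoplus_{i+j=n+2}A[y,z]\,T_1^{(i)}T_2^{(j)}\xrightarrow{\ \zeta\ }\bigoplus_{i+j=n}A[y,z]\,T_1^{(i)}T_2^{(j)}\Big).$$

**Torsion.** Give $y^lz^{l'}T_1^{(i)}T_2^{(j)}$ the bidegree $(l+i,\,l'+j)$. The map $\zeta$ preserves it. In bidegree $(n+1,n+1)$, the source and target have the $A$-bases
$$\epsilon_i=y^{n+1-i}z^{i-1}T_1^{(i)}T_2^{(n+2-i)}\quad(1\le i\le n+1),$$
$$\epsilon'_i=y^{n+1-i}z^{i+1}T_1^{(i)}T_2^{(n-i)}\quad(0\le i\le n).$$
With $\epsilon'_{-1}=\epsilon'_{n+1}=0$, we have
$$\zeta\epsilon_i=u\,\epsilon'_{i-2}-(u+v)\,\epsilon'_{i-1}+v\,\epsilon'_i.$$
By the three-term recurrence for tridiagonal determinants, this square matrix has determinant $\pm\Delta_n$, where
$$\Delta_n=\frac{u^{n+2}-v^{n+2}}{u-v}.$$
Thus $(\pi)\in\operatorname{Ass}_AH_n$ for every irreducible factor $\pi$ of $\Delta_n$.

Since $H_n$ is graded, elements of $k[y,z]$ with nonzero constant term are nonzerodivisors on it. Faithful flatness then shows that $H_n\to H_n\otimes_{k[y,z]}D_{\mathfrak n}$ is injective. Hence so is $H_n\to H_n\otimes_{k[y,z]}D$, and $\operatorname{Tor}_{2n}(L,M)$ has nonzero $\pi$-torsion.

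**Part 1.** Replace $L,M$ by finitely generated $B[u]$-submodules that generate them over $B_s[u]$. These are torsion-free, hence flat, over $k[u]$. Their $\operatorname{Tor}_{2n}$ has $\pi$-torsion, because its localization at $s$ does.

A root of unity $\alpha\ne1$ is a root of some $\Delta_n$ with $n\ge1$. Let $\pi$ be its minimal polynomial. By the universal coefficient theorem, the cokernel of
$$\operatorname{Tor}_{2n+1}(L,M)\otimes_AA/(\pi)\to\operatorname{Tor}_{2n+1}(L_\alpha,M_\alpha)$$
is the kernel of $\pi$ on $\operatorname{Tor}_{2n}(L,M)$. This is nonzero.

**Part 2.** Take $B=k[a,b,y,z]/(a^2,b^2)$, $t=(a,b)$ and $s=1$. Then $D=k[y,z]$, and $H_n$ is a summand of $\operatorname{Tor}_{2n}(L,M)$. Each prime $(\pi)$ above is the contraction of an associated prime of $H_n$ over $k[u,v,y,z]$. Infinitely many such $(\pi)$ occur as $n$ varies, since $\bar k$ contains infinitely many roots of unity.

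The nonzero entries of $\zeta$ are cubic forms in $u,v,y,z$. So these associated primes are homogeneous, and they survive localization at the origin. ∎

### Part 3

We encode a finitely presented noncommutative algebra in an Ext module. Using a tensor product of two square-zero rings for such constructions goes back to Roos [Ro].

**An algebra with torsion at every $\alpha$.** Let $A=k[u]$. Let $\Lambda$ be the graded associative $A$-algebra on six generators $x,z,w,e_+,e_-,f$ of degree one, with $z$ central and
$$xe_\pm=e_\pm(x\pm z),\qquad xf=ufx,\qquad xw=wx=0.$$

Each word $\omega$ in $e_+,e_-,f$ satisfies $x\omega=\omega(u^lx+p\,z)$ for some $l\ge0$ and $p\in\mathbb Z[u]$. The empty word has $p=0$. Multiplying on the left by $e_\pm$ changes $p$ to $p\pm1$, and multiplying by $f$ changes it to $up$. So every $p\in\mathbb Z[u]$ occurs. From $wx\omega w=0$ we get
$$p\cdot w\omega wz^N=0\qquad(N\ge1).$$

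Given $\alpha$, choose $p\in\mathbb Z[u]$ that is nonzero in $k[u]$ and has $p(\alpha)=0$. Let $\omega$ be a corresponding word, and let $\pi$ be the minimal polynomial of $\alpha$ over $k$. The algebra $\Lambda/\pi\Lambda$ acts on the $k(\alpha)$-vector space with basis $\{[\gamma]:\gamma\in k(\alpha)\}$ by
$$z=1,\quad x[\gamma]=\gamma[\gamma],\quad e_\pm[\gamma]=[\gamma\pm1],\quad f[\gamma]=[\alpha\gamma],\quad w[\gamma]=\delta_{\gamma,0}[0].$$
Here $\omega[0]=[p(\alpha)]=[0]$, so $w\omega wz^N\notin\pi\Lambda$. This element is $A$-torsion, so its $\pi$-primary component is nonzero. Hence $\Lambda$ has $\pi$-torsion in every large degree.

**Realizing $\Lambda$.** Put $B_0=k[t_1,\dots,t_6]/(t)^2$, $B=B_0\otimes_kB_0$, $S=B[u]$, and let $M=k[u]$ be the quotient of $S$ by its nilradical.

The Yoneda algebra of $B_0$ is free on six generators of degree one. So $E=\operatorname{Ext}^*_S(M,M)$ is the graded tensor square of the free $A$-algebra $\mathcal T$ on six generators. Since $\mathcal T\cong\mathcal T^{\mathrm{op}}$, graded $E$-modules are the same as graded $\mathcal T$-bimodules.

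As a bimodule, $\Lambda$ is generated by $1$ and is finitely presented. Six relations identify the left and right actions of the generators on $1$, and the others are the defining relations of $\Lambda$. Thus $\Lambda\cong E/\sum_jE\zeta_j$ for finitely many $\zeta_j$ of degrees $n_j\in\{1,2\}$.

In the derived category of $S$, form a triangle
$$X\to M\xrightarrow{(\zeta_j)}\bigoplus_jM[n_j]\to X[1].$$
Its long exact sequence embeds $\Lambda$ in $\operatorname{Ext}^*_S(X,M)$. The homology of $X$ lies in degrees $0$ and $1$. Choose a resolution $P$ of $X$ by finite free modules, and put $L=\operatorname{coker}(P_3\to P_2)$. Then $L$ embeds in $P_1$, so it is finite and free over $A$. Also $\operatorname{Ext}^i_S(L,M)=\operatorname{Ext}^{i+2}_S(X,M)$ for $i\ge1$.

For $i\gg0$, the finitely generated $A$-module $Y=\operatorname{Ext}^i_S(L,M)$ therefore has $\pi$-torsion. Since $Y/\pi Y$ embeds in $\operatorname{Ext}^i_{S_\alpha}(L_\alpha,k(\alpha))$, we obtain
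$$\beta_i(L_\alpha)\ \ge\ \dim_{k(\alpha)}Y/\pi Y\ >\ \operatorname{rank}_AY\ =\ \beta_i(L_{k(u)}).\qquad∎$$

## 6. Proof of Theorem D

We use two published results.

* **[CS, Theorem B(a)].** If $R$ is smooth over a Noetherian domain containing $\mathbb Q$, then all $H^i_I(R)$ become free over that domain after inverting one nonzero element.
* **[BBLSZ, Theorem 3.1(2)].** If $R$ is smooth over $\mathbb Z$, then all but finitely many prime integers are nonzerodivisors on $H^i_I(R)$.

We combine them with the Frobenius description of local cohomology, which is also used in [CS]. The point is that a single element $g$, obtained by specializing Ext, works in all positive residue characteristics at once.

**Reduction.** By Lemma 1, it suffices to make the Čech complex on a generating set of $I$ good. The smooth algebra $R$ and these generators descend to a finitely generated subring of $A$, and goodness is preserved by base change. So we may assume that $A$ is finitely generated over its prime ring, which is $\mathbb Z$ or $\mathbb F_p$.

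Shrink $A$ so that it is smooth over its prime ring and Ext specializes for the family $(R,R/I,R)$. By Lemma 1(2), it remains to make all $H^i_I(R)$ flat.

**Reduction modulo $p$.** Let $p$ be any prime with $\bar A=A/pA\ne0$, and put $\bar R=R/pR$. The module $E=\operatorname{Ext}^i_{\bar R}(\bar R/I\bar R,\bar R)$ is $\bar A$-flat. The ring $\bar R$ is regular, so its Frobenius map $\Phi$ is flat. Therefore
$$H^i_I(\bar R)=\varinjlim_e\operatorname{Ext}^i_{\bar R}\big(\bar R/(I\bar R)^{[p^e]},\bar R\big)=\varinjlim_e(\Phi^e)^*E.$$
Factor $\Phi^e$ as
$$\bar R\to\bar R\otimes_{\bar A,\Phi^e}\bar A\to\bar R.$$
The first map is a base change on $\bar A$. The second is the relative Frobenius, which is $\bar A$-linear, and is flat because $\bar R$ is smooth over $\bar A$. Pullback along each map preserves flatness over $\bar A$. Hence
$$H^i_I(R/pR)\ \text{ is flat over }A/pA\ \text{ for all }i\text{ and all }p.\tag{6}$$
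This finishes the proof when $A$ has positive characteristic.

**Characteristic zero.** Only finitely many $H^i_I(R)$ are nonzero. By the two cited results, we may shrink $A$ so that each $H=H^i_I(R)$ is $\mathbb Z$-torsion-free and $H\otimes\mathbb Q$ is flat over $A\otimes\mathbb Q$. The long exact sequence for multiplication by $p$ then gives $H/pH=H^i_I(R/pR)$.

Let $\mathfrak p\subset A$ be a prime with residue field $\kappa(\mathfrak p)$. We claim that
$$\operatorname{Tor}^A_j(H,\kappa(\mathfrak p))=0\qquad(j>0).\tag{7}$$
In residue characteristic zero this follows from the flatness of $H\otimes\mathbb Q$. In residue characteristic $p$, the element $p$ is a nonzerodivisor on both $A$ and $H$. So the module in (7) equals $\operatorname{Tor}_j^{A/pA}(H/pH,\kappa(\mathfrak p))$, which vanishes by (6).

Suppose $H$ is not flat. Choose an ideal $\mathfrak p$ maximal among those with $\operatorname{Tor}^A_j(H,A/\mathfrak p)\ne0$ for some $j>0$. A prime filtration of $A/\mathfrak p$ shows that $\mathfrak p$ is prime.

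Put $N=\kappa(\mathfrak p)/(A/\mathfrak p)$. Every finitely generated submodule of $N$ has a filtration with quotients $A/\mathfrak q$, where $\mathfrak q\supsetneq\mathfrak p$. So all higher Tor modules of $H$ with $N$ vanish. Now (7) and the sequence
$$0\to A/\mathfrak p\to\kappa(\mathfrak p)\to N\to0$$
give $\operatorname{Tor}_j^A(H,A/\mathfrak p)=0$ for all $j>0$, a contradiction. ∎

## References

* **[AB]** M. Auslander, D. Buchsbaum, *Homological dimension in Noetherian rings II*, Trans. Amer. Math. Soc. 88 (1958).
* **[AH]** T. Ananyan, M. Hochster, *Small subalgebras of polynomial rings and Stillman's conjecture*, J. Amer. Math. Soc. 33 (2020).
* **[Av]** L. Avramov, *Infinite free resolutions*, in: Six Lectures on Commutative Algebra, Birkhäuser, 1998.
* **[BBLSZ]** B. Bhatt, M. Blickle, G. Lyubeznik, A. Singh, W. Zhang, *Local cohomology modules of a smooth $\mathbb Z$-algebra have finitely many associated primes*, Invent. Math. 197 (2014).
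* **[BCS]** E. Ballico, Y. Cid-Ruiz, A. Singh, *Generic flatness of the cohomology of thickenings*, arXiv:2602.09201.
* **[CCS]** M. Chardin, Y. Cid-Ruiz, A. Simis, *Generic freeness of local cohomology and graded specialization*, arXiv:2002.12053.
* **[CS]** Y. Cid-Ruiz, I. Smirnov, *Effective generic freeness and applications to local cohomology*, arXiv:2302.08196.
* **[EGA]** A. Grothendieck, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS 24, 28, 32 (1965–67).
* **[ESS]** D. Erman, S. Sam, A. Snowden, *Big polynomial rings and Stillman's conjecture*, Invent. Math. 218 (2019).
* **[Gh]** D. Ghosh, *Asymptotic prime divisors related to Ext, regularity of powers of ideals, and syzygy modules*, arXiv:1709.05881.
* **[GP]** V. Gasharov, I. Peeva, *Boundedness versus periodicity over commutative local rings*, Trans. Amer. Math. Soc. 320 (1990).
* **[Gu]** T. Gulliksen, *A change of ring theorem with applications to Poincaré series and intersection multiplicity*, Math. Scand. 34 (1974).
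* **[Ka]** M. Katzman, *An example of an infinite set of associated primes of a local cohomology module*, J. Algebra 252 (2002).
* **[NT]** D. V. Nhi, N. V. Trung, *Specialization of modules*, Comm. Algebra 27 (1999).
* **[Ro]** J.-E. Roos, *Good and bad Koszul algebras and their Hochschild homology connection*, J. Pure Appl. Algebra 201 (2005).
* **[SS]** A. Singh, I. Swanson, *Associated primes of local cohomology modules and of Frobenius powers*, Int. Math. Res. Not. (2004).
* **[Ta]** J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957).
* **[Va]** W. Vasconcelos, *Flatness testing and torsionfree morphisms*, J. Pure Appl. Algebra 122 (1997).
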